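\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb}

\title[Complexity and Topological Rank]{On the Complexity Functions of Minimal Shifts with Finite Topological Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{nnthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\begin{abstract}
In 2021, Donoso, Durand, Maass and Petite showed that a minimal shift of topological rank two has subquadratic complexity along a subsequence. They left open whether a polynomial bound of this kind holds in higher rank. We show that it does not. Up to asymptotic equivalence, the complexity function of every infinite shift with zero entropy is attained by a uniquely ergodic minimal shift of topological rank at most three. We also give a necessary and sufficient condition for a function to be attained in rank two. This determines, for every finite $r$, the complexity functions of minimal shifts of rank at most $r$.
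\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Main Results}

Let $\AAA$ be a finite alphabet and $\NN=\{1,2,\dots\}$. A \emph{shift} is a nonempty closed set $X\subseteq\AAA^\ZZ$ with $TX=X$, where $(Tx)_i=x_{i+1}$. It is \emph{minimal} if it contains no other shift, and \emph{uniquely ergodic} if it carries only one invariant probability measure. The finite words that appear in points of $X$ form its \emph{language} $\LLL_X$, and its \emph{complexity function} is
$$p_X(n)=\#\{w\in\LLL_X:|w|=n\}.$$
This function is nondecreasing and satisfies $p_X(2n)\le p_X(n)^2$. If $X$ is infinite, then $p_X(n)\ge n+1$ by the theorem of Morse and Hedlund \cite{MH}.

A second measure of the size of a minimal shift is its \emph{topological rank} \cite{HPS,DM}. This is the least number of Kakutani--Rokhlin towers that describe the shift at arbitrarily fine scales (see Section \ref{SsecRank}). An infinite minimal shift has rank at least two. Finite rank is a strong restriction. It forces zero entropy, finitely many asymptotic components and a virtually cyclic automorphism group \cite{EM}, and conjugacy of shifts with finite rank is hyperfinite \cite{LP}. The two notions were compared in \cite{DDMP}, where the following was proved.

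\begin{nnthm}[Donoso, Durand, Maass and Petite]
Let $X$ be an infinite minimal shift.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item If $\liminf p_X(n)/n<\infty$, then $X$ has finite topological rank.
\item If $X$ has topological rank two, then $\liminf p_X(n)/n^2=0$.
\item It is possible that $X$ has topological rank two and $p_X(n)/n\to\infty$.
\end{enumerate}
\end{nnthm}

By (i) and an example from \cite{DDMP16}, a shift of finite rank may have superpolynomial complexity along one sequence of lengths. That example has linear complexity along another. The question left open in \cite{DDMP} is whether some form of (ii) holds in every rank: if $X$ has finite topological rank, must
$$\liminf_{n\to\infty}\frac{p_X(n)}{n^d}=0$$
for some $d$? More generally, which complexity functions occur in a given rank?

We answer both questions. For nondecreasing $f,g:\NN\to[1,\infty)$, write $f\preceq g$ if there is $K\in\NN$ with $f(n)\le Kg(Kn)$ for all $n$. The functions are \emph{equivalent}, written $f\sim g$, if $f\preceq g\preceq f$. Call $f$ \emph{admissible} if it is nondecreasing and
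\begin{equation}\label{EqAdm}
f(n)\ge n+1,\qquad f(2n)\le f(n)^2,\qquad \lim_{n\to\infty}\frac{\log f(n)}{n}=0.
\end{equation}
The complexity function of any infinite shift with zero entropy is admissible.

\begin{thm}\label{ThmThree}
For every admissible $f$ there is a uniquely ergodic minimal shift $X\subseteq\{0,1\}^\ZZ$ of topological rank at most three such that $p_X\sim f$.
\end{thm}

In rank two there is one further restriction.

\begin{defn}\label{DefQ}
A function $f$ satisfies \emph{condition (Q)} if there is $C\in\NN$ with the following property. For every $\eps>0$ there are arbitrarily large $\beta\in\NN$ such that
\begin{equation}\label{EqQ}
f(m)\le C\beta+m\cdot\min\Big\{\eps m,\ \frac{Cf(Cn)}{n}\Big\}\quad\mbox{for all } 1\le m\le n\le\beta.
\end{equation}
\end{defn}

So at the lengths $m\le\beta$ where $f(m)$ is much larger than $\beta$, the ratio $f(m)/m^2$ must be small and the ratio $f(m)/m$ must be essentially nondecreasing.

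\begin{thm}\label{ThmTwo}
An admissible $f$ is equivalent to the complexity function of a minimal shift of topological rank two if and only if it satisfies condition (Q). In that case the shift may be chosen to be binary and uniquely ergodic.
\end{thm}

Taking $m=n=\beta$ in \eqref{EqQ} gives $\liminf f(n)/n^2=0$, so Theorem \ref{ThmTwo} contains (ii) above. The last part of the next corollary shows that it is strictly stronger.

\begin{cor}\label{CorMain}\
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item If $g:\NN\to[2,\infty)$ and $\log g(n)=o(n)$, then some uniquely ergodic minimal shift $X$ of topological rank three has $p_X(n)\ge g(n)$ for all large $n$.
\item For real $\alpha\ge1$, the least topological rank of a minimal shift with complexity $\Theta(n^\alpha)$ is two if $\alpha<2$ and three if $\alpha\ge2$.
\item Some admissible $f$ with $f(n)=O(n\log^3n)$ is not equivalent to the complexity function of any minimal shift of topological rank two.
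\end{enumerate}
\end{cor}

The closest realization theorem is that of Greenfeld, Moreira and Zelmanov \cite{GMZ}. They showed that every nondecreasing submultiplicative function with $f(n)\ge n+1$ is equivalent to the complexity function of a recurrent word, and they obtained minimal shifts up to a linear factor. See also \cite{GLMZ} on polynomial complexity and strict ergodicity. The point of Theorems \ref{ThmThree} and \ref{ThmTwo} is the control of the rank. As in \cite{GMZ}, we produce complexity by varying the lengths of runs of one symbol.

\subsection{Outline of paper}

Section \ref{SecDef} fixes notation and gives a criterion for a shift to be minimal, uniquely ergodic and of rank at most $r$.

The rest of the paper concerns concatenations of two words $A$ and $B$, which we describe by the numbers of $A$'s between consecutive $B$'s. In Section \ref{SecShort} we count the factors that come from gaps shorter than $B$. This count is the origin of condition (Q). In Section \ref{SecLong} we use gaps longer than $B$ to build a single word whose complexity follows $f$ over any prescribed finite range of large lengths.

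The main results are proved in Section \ref{SecProof}. In rank three, two words serve as letters for the next long word, while the third word supplies complexity at the lengths that these letters cannot yet reach. In rank two there is no third word, and short gaps must do its job. Section \ref{SecFuture} lists two remaining questions.

\section{Definitions}\label{SecDef}

Logarithms are to base $2$, and a \emph{dyadic} number is an element of $\{1,2,4,\dots\}$. By monotonicity, $f\preceq g$ follows once $f(n)\le Kg(Kn)$ is known for all large dyadic $n$.

\subsection{Words}

For a finite word $w$, let $p_w(n)$ be the number of its distinct factors of length $n$. Then $p_w(n)\le|w|$, $p_{w^e}(n)\le|w|$ and
\begin{equation}\label{EqConcat}
p_{w_1\cdots w_s}(n)\le p_{w_1}(n)+\dots+p_{w_s}(n)+(s-1)n.
\end{equation}
A word $w$ has \emph{period} $q$ if $w_t=w_{t+q}$ whenever both sides are defined. We use two classical facts.
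\begin{itemize}
\item A word of length at least $q+q'$ with periods $q$ and $q'$ has period $\gcd(q,q')$ \cite{FW}.
\item On $d$ letters there is a word of length $d^q+q-1$ in which no factor of length $q$ appears twice \cite{dB}. It is called a \emph{de Bruijn word of order $q$}.
\end{itemize}

A \emph{pair} $(A,B)$ consists of two nonempty words with $|A|\le|B|$. We always write $a=|A|$ and $b=|B|$, with the same indices or primes as the words. The pair is \emph{noncommuting} if $AB\ne BA$. Equivalently, $ABA$ does not have period $a$. Let $\lambda$ be the length of the longest common suffix of $B$ and $\cdots AAA$, and let $\rho$ be the length of the longest common prefix of $B$ and $AAA\cdots$.

Given a pair and a word $w$ with $|w|\ge a$, let $\partial w$ be the binary word of length $|w|-a$ defined by
$$(\partial w)_t=1\iff w_t\ne w_{t+a}.$$
Thus $\partial$ turns a power of $A$ into a run of zeros.

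\begin{lem}\label{LemPair}
Let $(A,B)$ be a noncommuting pair and let $ea\ge3b$. Suppose that $(A',B')$ is a pair such that $A'$ begins and ends with $A^e$, while $B'$ begins and ends with $ABA$. Then $\lambda',\rho'<a'$ and $(A',B')$ is noncommuting.
\end{lem}

\begin{proof}
The prefix of $A'$ of length $2a+b$ has period $a$, and the corresponding prefix of $B'$ does not. So $\rho'<2a+b\le a'$, and likewise $\lambda'<a'$. If $A'B'=B'A'$, then $A'$ is a prefix of $B'$, which gives $\rho'\ge a'$.
\end{proof}

\subsection{Topological Rank}\label{SsecRank}

Let $X$ be an infinite minimal shift. A \emph{Kakutani--Rokhlin partition with $r$ towers} is a partition of $X$ into nonempty clopen sets $T^jE_i$, where $1\le i\le r$ and $0\le j<h_i$. Its \emph{base} is $\bigcup_iE_i$. The \emph{topological rank} of $X$ is the least $r$ for which there is a refining sequence of such partitions, each with at most $r$ towers, whose elements generate the topology and whose bases decrease to a point.

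\begin{lem}\label{LemTowers}
Suppose $X$ has topological rank at most $r$. For each $M$ there are at most $r$ words, all of length at least $M$, such that every point of $X$ is a concatenation of them. In particular, $r\ge2$ and $p_X$ is admissible.
\end{lem}

\begin{proof}
Far enough along the sequence, the partition determines the letter $x_0$. Each tower then spells a word of length $h_i$, and every point is a concatenation of these words. The $h_i$ are return times to the base. They tend to infinity because the bases decrease to a point that is not periodic.

If one word sufficed, $X$ would be finite. A factor of length $n$ is determined by a starting position in one of the words and a list of $\lceil n/M\rceil+1$ words. So $\limsup n^{-1}\log p_X(n)\le M^{-1}\log r$ for every $M$.
\end{proof}

In the other direction, suppose $\WWW_0,\WWW_1,\dots$ are finite lists of nonempty words, and each word of $\WWW_{k+1}$ comes with a decomposition into words of $\WWW_k$. The shift \emph{generated} by these lists consists of the sequences each of whose factors occurs in a word of some $\WWW_k$. We need the following result of Espinoza \cite{E}, which removes a recognizability hypothesis from a theorem of \cite{DDMP}. In the terminology of those papers, it concerns proper, everywhere growing directive sequences of alphabet rank at most $r$.

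\begin{thm}\label{ThmEsp}
Suppose that each $\WWW_k$ has at most $r$ words and that the least length of a word of $\WWW_k$ tends to infinity. Suppose also that, for each $k$, the decompositions of the words of $\WWW_{k+1}$ all have the same first term and all have the same last term. If the generated shift is infinite and minimal, then its topological rank is at most $r$.
\end{thm}

\subsection{Hierarchies}

\begin{defn}\label{DefHier}
Lists $\WWW_k$ as above form a \emph{hierarchy} if each $\WWW_k$ contains a noncommuting pair $(A_k,B_k)$ such that
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item the decomposition of each word of $\WWW_{k+1}$ begins and ends with $A_k$, and its terms $A_k$ make up at least half of its length,
\item the decomposition of $A_{k+1}$ begins with $A_kA_k$ and uses every word of $\WWW_k$, and
\item the word $B_{k+1}$ contains $A_kB_kA_k$.
\end{enumerate}
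\end{defn}

\begin{lem}\label{LemHier}
Let $X$ be generated by a hierarchy with at most $r$ words in each list. Then every word of every list is in $\LLL_X$, and $X$ is infinite, minimal, uniquely ergodic and of topological rank at most $r$.
\end{lem}

\begin{proof}
By (a) and (b), the least length $m_k$ of a word of $\WWW_k$ tends to infinity. Each word of $\WWW_k$ occurs in $A_{k+1}$, which is a prefix of $A_j$ for all $j>k$. As $A_jA_j$ occurs in $A_{j+1}$, such a word extends arbitrarily far on both sides, and so it lies in $\LLL_X$.

Every word of $\LLL_X$ occurs in some $A_k$. Every long enough word of $\LLL_X$ contains a word of $\WWW_{k+1}$, and hence $A_k$. So $X$ is minimal. If $x\in X$ had period $q$, choose $k$ with $a_k\ge q$. An occurrence of $A_kA_k$ gives $x_t=x_{t+a_k}$ for $q$ consecutive values of $t$, and thus for all $t$. This contradicts (c). So $X$ is infinite, and Theorem \ref{ThmEsp} bounds its rank.

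Fix a word $u$, and let $\phi(w)$ be the number of occurrences of $u$ in $w$ divided by $|w|$. Let $J_k$ be the smallest interval containing $\phi(\WWW_k)$. If $w$ is a concatenation of words of $\WWW_k$, then $\phi(w)$ is within $|u|/m_k$ of the average of $\phi$ over the terms, weighted by length. By (a), the value of $\phi$ at any word of $\WWW_{k+1}$ is therefore within $|u|/m_k$ of $\frac12\phi(A_k)+\frac12J_k$. Hence
$$|J_{k+1}|\le\tfrac12|J_k|+2|u|/m_k,$$
and $|J_k|\to0$. Every invariant probability measure gives the cylinder of $u$ a mass within $|u|/m_k$ of $J_k$. So any two such measures agree.
\end{proof}

\section{Short Gaps}\label{SecShort}

In this section $X$ is an infinite shift and $(A,B)$ is a pair. Let
$$r(n)=\#\{i\ge1: BA^iB\in\LLL_X\mbox{ and }\lambda+ia+\rho<n\}.$$
This function is nondecreasing and $r(n)\le n/a$. The next two lemmas say that, at lengths below $b$, each of these gaps adds about $n$ words to the language.

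\begin{lem}\label{LemShortUp}
If every point of $X$ is a concatenation of copies of $A$ and $B$, then
$$p_X(n)\le7b+n\,r(n)\quad\mbox{for all }n\le b.$$
\end{lem}

\begin{proof}
A factor of length $n$ in such a concatenation meets at most two of the terms $B$. At most $a$ distinct factors meet none, and at most $b$ lie inside $B$. Any other factor that meets exactly one $B$ extends past it on one side only, which gives at most $2n$ words.

A factor that meets two terms $B$ has the form $uA^iv$, where $u$ is a suffix and $v$ is a prefix of $B$. At most $n$ of these have $i=0$. If $|u|\le\lambda$, then $uA^i$ is a suffix of $\cdots AAA$, so the factor is determined by $|v|$. If $|v|\le\rho$, it is determined by $|u|$. These two cases give at most $2n$ words. In the remaining case $i$ is counted by $r(n)$, and the factor is determined by $i$ and $|u|$. The total is at most $a+b+5n+n\,r(n)$.
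\end{proof}

\begin{lem}\label{LemShortLow}
For all $n\le b/4$ we have $n\,r(n)\le2p_X(5n)$.
\end{lem}

\begin{proof}
We may assume $r(n)\ge1$, so that $a,\lambda,\rho<n$. By the definitions of $\lambda$ and $\rho$,
$$\partial(BA)=u\,0^\lambda\quad\mbox{and}\quad\partial(AB)=0^\rho v,$$
where $u$ ends with $1$, $v$ begins with $1$, and $|u|,|v|>3n$. For each $i$ counted by $r(n)$,
$$\partial(BA^iB)=u\,0^{g_i}v,\quad\mbox{where } g_i=\lambda+(i-1)a+\rho<n.$$
For $2n<t\le3n$, let $z(i,t)$ be the factor of this word of length $4n$ that starts with the last $t$ letters of $u$. It includes the first letter of $v$. So $z(i,t)=z(i',t)$ implies $i=i'$.

Now suppose that $z(i,t)=z(i',t')$ with $t<t'$, and put $q=t'-t<n$. The suffix of $u$ of length $t'$ then equals the suffix of length $t$ followed by the first $q$ letters of $0^{g_i}v$. It therefore has period $q$. Since $u$ ends with $1$, we also see that $q>g_i$ and that the suffix of $u$ of length $q$ begins with $0^{g_i}1$.

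Let $q_0$ be the least period of the suffix of $u$ of length $2n$, and let $y$ be the suffix of $u$ of length $q_0$. The theorem of Fine and Wilf gives $q_0\mid q$, so the suffix of $u$ of length $q$ is a power of $y$. As $y$ contains a $1$, the number of zeros at its start is $g_i$. But $y$ depends only on $u$ and $n$. So there is only one possible value of $i$.

After discarding this value, the words $z(i,t)$ are distinct, and there are at least $n(r(n)-1)$ of them. Each is the image under $\partial$ of a word of $\LLL_X$ of length $4n+a\le5n$. Thus $n\,r(n)\le p_X(5n)+n\le2p_X(5n)$.
\end{proof}

\section{Long Gaps}\label{SecLong}

In this section $f$ is admissible and $(A,B)$ is a noncommuting pair. A \emph{block} is a word $BA^i$, and $i$ is its \emph{exponent}.

\subsection{Choosing the Spacing}

Put
$$h(n)=\frac{\log f(n)}{n}\quad\mbox{and}\quad\eta(d)=\frac{\log d}{ad}.$$
By \eqref{EqAdm}, $h$ is positive, is nonincreasing on the dyadic numbers, and tends to zero. The function $\eta$ decreases to zero on the integers $d\ge3$. Up to a constant factor, $\eta(d)$ will be the entropy of the concatenations of blocks with exponents at least $d$. We choose $d$ so that it matches $h(n)$.

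\begin{defn}\label{DefLarge}
A dyadic number $N$ is \emph{large for $(A,B)$} if $N\ge\max\{b,64\}$ and $h(N)\le16\eta(d_0)$ for some integer $d_0\ge\max\{a,3b/a\}$.
\end{defn}

All but finitely many dyadic numbers are large for a given pair. Fix such an $N$. For dyadic $n\ge N$, let $d(n)$ be the largest integer $d$ with $h(n)\le16\eta(d)$.

\begin{lem}\label{LemSpacing}
The function $d(n)$ is nondecreasing, and $d=d(n)$ satisfies
$$d\ge\max\{a,3\},\qquad 3b\le ad\le32n,\qquad 8\eta(d)\le h(n)\le16\eta(d).$$
\end{lem}

\begin{proof}
Since $h$ is nonincreasing, $d(n)$ is nondecreasing and at least $d_0\ge3$. By maximality, $\eta(d)\le2\eta(d+1)<h(n)/8$. If $d\ge n^2$, then
$$16\eta(d)\le\frac{32\log n}{n^2}<\frac{\log n}{n}\le h(n),$$
which is false. So $d<n^2$, and $ad\le16(\log d)/h(n)\le32n$.
\end{proof}

\subsection{Counting Factors}

\begin{lem}\label{LemLongUp}
Let $n\le n'$ be dyadic, with $n'\ge N$. At most $f(n)+2b$ words of length $n$ occur in concatenations of blocks with exponents at least $d(n')$.
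\end{lem}

\begin{proof}
Let $d=d(n')$. If $n\le ad$, such a word meets at most one of the terms $B$. There are then at most $a+(n+b)\le f(n)+2b$ possibilities.

Suppose $n>ad$, and extend the concatenation to the right by copies of $A$. The word is determined by its starting position within a term $A$ or $B$, together with the list of the $\lceil n/a\rceil+1$ terms that begins with this one. There are at most $b\le ad\le d^2$ starting positions. The list may be cut into at most $n/(ad)+2\le3n/(ad)$ groups of at most $d$ consecutive terms. Each group contains at most one $B$, so it has at most $d+1\le d^2$ possible values. The number of words is thus at most
$$d^{\,8n/(ad)}=2^{8n\eta(d)}\le2^{nh(n')}\le2^{nh(n)}=f(n).\qedhere$$
\end{proof}

\begin{lem}\label{LemLongLow}
Let $n\ge N$ be dyadic and let $n/2\le\ell\le f(n)$. There is a concatenation $W$ of blocks with exponents at least $d(n)$ such that $\ell\le|W|\le200\ell$, and such that $\ell\le2p_X(400n)$ for every infinite shift $X$ with $W\in\LLL_X$.
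\end{lem}

\begin{proof}
Let $d=d(n)$ and $q=\lceil\log f(n)/\log d\rceil$. Then $d^q\ge\ell$, and Lemma \ref{LemSpacing} gives
$$q\,ad\le\frac{nh(n)}{\eta(d)}+ad\le48n.$$
Let $i_1i_2\cdots$ be a de Bruijn word of order $q$ on the letters $d,d+1,\dots,2d-1$. Put
$$W=BA^{i_1}BA^{i_2}\cdots BA^{i_s},$$
where $s$ is least such that $|W|\ge\ell$. This is possible because $d^q\ge\ell$. Each block has length at most $3ad\le96n$, so $|W|\le\ell+96n\le200\ell$.

We claim that a factor $w$ of $W$ of length $400n$ determines its position in $W$. The word $D=\partial(ABA)$ has length $a+b$, and it contains a $1$ because the pair is noncommuting. We have
$$\partial(AW)=D\,0^{(i_1-1)a}\,D\,0^{(i_2-1)a}\cdots D\,0^{(i_s-1)a}.$$
Call a run of zeros \emph{long} if it has length at least $a+b$ and has a $1$ on each side. No long run fits inside $D$, while $(i_j-1)a\ge3b-a\ge a+b$. So the long runs are exactly the runs from the last $1$ in one copy of $D$ to the first $1$ in the next. The $j$th has length $(i_j-1)a+c$, where $c$ depends only on $D$.

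The word $\partial w$ has length at least $399n$, and $3ad(q+2)\le336n$. So it covers $q+1$ consecutive copies of $D$ and contains at least $q$ long runs. The lengths of its first $q$ long runs give a factor $i_j\cdots i_{j+q-1}$ of the de Bruijn word, and so they determine $j$. The place of the first long run within $\partial w$ then determines the position of $w$, as claimed.

If $W\in\LLL_X$, it follows that $p_X(400n)\ge|W|-400n$. If $X$ is infinite, then also $p_X(400n)\ge400n$. Adding these gives the result.
\end{proof}

\subsection{A Word with Prescribed Complexity}

\begin{prop}\label{PropWord}
Let $N$ be large for the noncommuting pair $(A,B)$ and let $L\ge N$ be real. There is a concatenation $U$ of blocks $BA^i$, each with $ia\ge3b$, such that
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item $L/2<|U|\le400L$,
\item $p_U(n)\le401f(n)+2b$ for all dyadic $n$, and
\item if $X$ is an infinite shift and $U\in\LLL_X$, then
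$$\min\{f(n),L\}\le4p_X(400n)\quad\mbox{for all dyadic }n\ge N.$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $F(n)=\min\{f(n),L\}$. Put $n_1=N$, and let $n_{j+1}$ be the least dyadic number with $F(n_{j+1})\ge2F(n_j)$, as long as there is one. The sequence stops at some $n_J$, and $F(n_J)>L/2$.

We have $F(n_1)\ge n_1$. For $j>1$, minimality gives $F(n_j/2)<F(n_j)\le L$, so $F(n_j)>F(n_j/2)=f(n_j/2)>n_j/2$. We may therefore apply Lemma \ref{LemLongLow} with $n=n_j$ and $\ell=F(n_j)$. Call the resulting word $W_j$, and let
$$U=W_1W_2\cdots W_J.$$
The values $F(n_j)$ at least double at each step, so
\begin{equation}\label{EqGeom}
|W_1\cdots W_j|\le400F(n_j).
\end{equation}
Together with $|W_J|\ge F(n_J)$, this proves (i).

Let $n$ be dyadic. By \eqref{EqGeom}, at most $400f(n)$ factors start in a word $W_j$ with $n_j<n$. All other factors lie in a concatenation of blocks with exponents at least $d(\max\{n,N\})$. Lemma \ref{LemLongUp} now gives (ii).

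For (iii), let $j$ be the last index with $n_j\le n$. Then
$$F(n)<2F(n_j)\le4p_X(400n_j)\le4p_X(400n).\qedhere$$
\end{proof}

Note that copies of $A$ make up at least three quarters of the length of $U$.

\section{Proof of Main Theorems}\label{SecProof}

\subsection{Rank Three}

\begin{proof}[Proof of Theorem \ref{ThmThree}]
We construct lists $\WWW_k=(A_k,B_k,Z_k)$ and dyadic numbers $N_k$, with $N_k$ large for $(A_k,B_k)$. Start with $A_0=0$, $B_0=Z_0=1$ and any $N_0$ that is large for $(0,1)$.

Given the data of stage $k$, let $e$ be the least integer with $ea_k\ge3b_k+|Z_k|$, and put
$$A_{k+1}=A_k^e\,B_kZ_k\,A_k^e,\qquad B_{k+1}=A_kB_k\,A_{k+1}\,B_kA_k.$$
This pair is noncommuting by Lemma \ref{LemPair}. Next choose $N_{k+1}>N_k$ large for $(A_{k+1},B_{k+1})$. Finally, apply Proposition \ref{PropWord} to the \emph{previous} pair $(A_k,B_k)$, with $N=N_k$ and $L=f(N_{k+1})$. Call the resulting word $U_k$, and put
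$$Z_{k+1}=A_kU_k.$$
These lists form a hierarchy. By Lemma \ref{LemHier}, the shift $X$ that they generate is infinite, minimal, uniquely ergodic and of topological rank at most three.

If $n$ is dyadic and $N_k\le n\le N_{k+1}$, then $f(n)\le4p_X(400n)$ by Proposition \ref{PropWord}(iii). Hence $f\preceq p_X$.

For the upper bound, we first record the lengths. Since $b_k\le N_k\le f(N_k)$, Proposition \ref{PropWord}(i) gives
$$\tfrac12f(N_{k+1})<|Z_{k+1}|\le401f(N_{k+1}).$$
Since $ea_k\le4b_k+|Z_k|$, we also have
\begin{equation}\label{EqLength}
b_{k+1}\le13b_k+3|Z_k|\le1216f(N_k).
\end{equation}

Let $n$ be dyadic with $N_k<n\le N_{k+1}$. Every word of $\WWW_{k+2}$ has length at least $n$, because $a_{k+2}\ge2|Z_{k+1}|>N_{k+1}$ and $|Z_{k+2}|>N_{k+2}/2\ge N_{k+1}$. So a word of length $n$ in $\LLL_X$ either lies in one word of $\WWW_{k+2}$ or crosses a single junction between two of them. As $A_{k+2}$ is a factor of $B_{k+2}$,
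$$p_X(n)\le9n+p_{B_{k+2}}(n)+p_{Z_{k+2}}(n).$$
The word $B_{k+2}$ consists of eight pieces: four powers of $A_{k+1}$, three copies of $B_{k+1}$, and $Z_{k+1}$. By \eqref{EqConcat},
$$p_{B_{k+2}}(n)\le7n+7b_{k+1}+p_{Z_{k+1}}(n).$$
By Proposition \ref{PropWord}(ii), both $p_{Z_{k+1}}(n)$ and $p_{Z_{k+2}}(n)$ are at most $401f(n)+3b_{k+1}$. Altogether,
$$p_X(n)\le16n+13b_{k+1}+802f(n).$$
By \eqref{EqLength}, this is at most an absolute constant times $f(n)$. Hence $p_X\preceq f$.
\end{proof}

\subsection{Rank Two: Necessity}

\begin{lem}\label{LemQInv}
If $f\sim g$ and $g$ satisfies condition (Q), then so does $f$.
\end{lem}

\begin{proof}
Let $K$ be a constant for both $f\preceq g$ and $g\preceq f$. Suppose that $g$ satisfies \eqref{EqQ} with $C$, $\eps$ and $\beta\ge K$, and put $\beta'=\lfloor\beta/K\rfloor$. For $m\le n\le\beta'$, apply \eqref{EqQ} to $Km$ and $Kn$. This gives
$$f(m)\le Kg(Km)\le2CK^2\beta'+m\cdot\min\Big\{K^3\eps m,\ \frac{CK^2f(CK^2n)}{n}\Big\}.$$
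So $f$ satisfies condition (Q) with the constant $2CK^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTwo}, necessity]
Let $X$ have topological rank two and let $\eps>0$. By Lemma \ref{LemTowers}, there are pairs $(A,B)$ with $a$ arbitrarily large such that every point of $X$ is a concatenation of $A$ and $B$. Take $a\ge\max\{4,1/\eps\}$, and let $\beta=\lfloor b/4\rfloor$. For $m\le n\le\beta$, Lemmas \ref{LemShortUp} and \ref{LemShortLow} give
$$p_X(m)\le56\beta+m\,r(m),\qquad r(m)\le\frac ma\le\eps m,\qquad r(m)\le r(n)\le\frac{2p_X(5n)}{n}.$$
So $p_X$ satisfies condition (Q) with $C=56$. By Lemma \ref{LemQInv}, so does every $f\sim p_X$.
\end{proof}

\subsection{Rank Two: Sufficiency}

Let $f$ be admissible and satisfy condition (Q). After doubling $C$, we may take the numbers $\beta$ in Definition \ref{DefQ} to be dyadic. Call $(A,B,\beta)$ a \emph{good triple} if $(A,B)$ is a noncommuting pair, $\beta\ge\max\{64,2C\}$ is dyadic,
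$$\lambda,\rho<a,\qquad\max\{3,a^2\}\le b\le\beta\le1600b,$$
and \eqref{EqQ} holds for $\beta$ with $\eps=1/(2a)$.

\begin{lem}\label{LemGood}
Let $(A,B,\beta)$ be a good triple. Then $\beta$ is large for $(A,B)$. Moreover, there is a set $I\subseteq\NN\cap[1,\beta/a]$ whose counting function $s(m)=\#\{i\in I:ia\le m\}$ satisfies
\begin{equation}\label{EqI}
f(m)-C\beta-m\le m\,s(m)\le Cf(Cm)\quad\mbox{for all dyadic }m\le\beta.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{EqQ}, $f(\beta)\le C\beta+\beta^2/2\le\beta^2$. Let $d_0=\lceil3b/a\rceil$. Then $d_0\ge\sqrt b\ge a$ and $ad_0\le4b$, so
$$16\eta(d_0)\ge\frac{2\log b}{b}\ge\frac{2\log\beta}{\beta}\ge h(\beta).$$
This proves the first claim. For $m\le\beta$, let
$$R(m)=\min\Big\{\frac{m}{2a},\ \min_{m\le n\le\beta}\frac{Cf(Cn)}{n}\Big\}.$$
This function is nondecreasing, $R(1)<1$, and $f(m)-C\beta\le mR(m)\le Cf(Cm)$. For each dyadic $m$ with $2\le m\le\beta$, the interval $(m/(2a),m/a]$ contains at least $\lfloor m/(2a)\rfloor\ge\lfloor R(m)\rfloor$ integers. Put $\lfloor R(m)\rfloor-\lfloor R(m/2)\rfloor$ of them in $I$. Then $s(m)=\lfloor R(m)\rfloor$ for all dyadic $m\le\beta$, and \eqref{EqI} follows.
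\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTwo}, sufficiency]
We construct good triples $(A_k,B_k,\beta_k)$. Choose a dyadic $\beta_0\ge\max\{64,2C\}$ that satisfies \eqref{EqQ} with $\eps=1/2$, and let $A_0=0$ and $B_0=1^{\beta_0}$.

Given the $k$th triple, take $I_k$ and $s_k$ from Lemma \ref{LemGood}. Let $V_k$ be the concatenation, in any order, of the blocks $B_kA_k^i$ with $i\in I_k$. Each has length at most $2\beta_k$, so \eqref{EqI} gives
\begin{equation}\label{EqV}
|V_k|\le2Cf(C\beta_k).
\end{equation}
Let $e$ be the least integer with $ea_k\ge3b_k$, and put
$$A_{k+1}=A_k^eB_kA_k^e,$$
so that $a_{k+1}\le9b_k$. Choose a dyadic $\beta_{k+1}$ that satisfies \eqref{EqQ} with $\eps=1/(2a_{k+1})$ and is so large that
$$\beta_{k+1}/1600\ge\max\big\{a_{k+1}^2,\ 16\beta_k,\ 2|A_kV_kB_kA_k|\big\}.$$
Apply Proposition \ref{PropWord} to $(A_k,B_k)$ with $N=\beta_k$ and $L=\beta_{k+1}/800$. Call the resulting word $U_k$, and put
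$$B_{k+1}=A_k\,V_k\,U_k\,B_kA_k.$$
Then $\beta_{k+1}/1600<|U_k|\le b_{k+1}\le\frac32|U_k|\le\beta_{k+1}$. The word $B_{k+1}$ begins and ends with $A_kB_kA_k$, so the new triple is good by Lemma \ref{LemPair}. Copies of $A_k$ account for at least $\frac34|U_k|\ge\frac12b_{k+1}$ of its letters. Thus the lists $(A_k,B_k)$ form a hierarchy. By Lemmas \ref{LemHier} and \ref{LemTowers}, they generate a uniquely ergodic minimal shift $X$ of topological rank two.

\smallskip
\emph{Upper bound.} Let $n$ be dyadic with $b_{k-1}<n\le b_k$. Every word of $\LLL_X$ occurs in a concatenation of $A_{k+1}$ and $B_{k+1}$, which we expand into terms $A_k$ and $B_k$. The number $i$ of terms $A_k$ between consecutive terms $B_k$ then belongs to $I_k$, or equals $2$, or satisfies $ia_k\ge3b_k$. Sorting the factors by the number of terms $B_k$ that they meet, as in Lemma \ref{LemShortUp}, we get
$$p_X(n)\le a_k+p_{B_k}(n)+2n+n\big(1+s_k(n)\big).$$
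Here $a_k\le9n$, and $n\,s_k(n)\le Cf(Cn)$ by \eqref{EqI}. A factor of $B_k$ that does not lie in $U_{k-1}$ starts in the prefix $A_{k-1}V_{k-1}$ or ends in the suffix $B_{k-1}A_{k-1}$. By Proposition \ref{PropWord}(ii), \eqref{EqV} and $\beta_{k-1}\le1600n$,
$$p_{B_k}(n)\le|V_{k-1}|+401f(n)+5b_{k-1}\le2Cf(1600Cn)+406f(n).$$
Hence $p_X\preceq f$.

\smallskip
\emph{Lower bound.} We claim that
\begin{equation}\label{EqLow}
f(m)\le6400C\,p_X(400m)\quad\mbox{for dyadic $m$ with }\beta_{k-1}\le m\le b_k/16.
\end{equation}
Suppose first that $f(m)\le2C\beta_k$. Then $f(m)\le1600C\min\{f(m),\beta_k/800\}$, and \eqref{EqLow} follows from Proposition \ref{PropWord}(iii) for $U_{k-1}$.

Otherwise \eqref{EqI} gives $f(m)\le2m+2m\,s_k(m)$. Let $r$ be the function of Section \ref{SecShort} for the pair $(A_k,B_k)$. If $i\in I_k$ and $ia_k\le m$, then $B_kA_k^iB_k$ occurs in $B_{k+1}$, and $\lambda_k+ia_k+\rho_k<3m$. So $s_k(m)\le r(4m)$. Since $4m\le b_k/4$, Lemma \ref{LemShortLow} gives $2m\,s_k(m)\le p_X(20m)$. Thus $f(m)\le2p_X(20m)$, which proves \eqref{EqLow}.

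The remaining dyadic $m\ge\beta_0$ satisfy $b_k/16<m<\beta_k$ for some $k$. Then $\beta_k\le25600m$. As $\beta_k\le b_{k+1}/16$, we may apply \eqref{EqLow} to $\beta_k$ and obtain
$$f(m)\le f(\beta_k)\le6400C\,p_X(400\cdot25600\,m).$$
Hence $f\preceq p_X$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{CorMain}]
For (i), let $\delta(n)=\sup_{m\ge n}(m^{-1}\log g(m))^{1/2}$, which is nonincreasing and tends to zero. The function
$$f(n)=(n+1)^2\,2^{\delta(1)+\dots+\delta(n)}$$
is admissible. It fails condition (Q) because $f(n)\ge n^2$, so the shift $X$ from Theorem \ref{ThmThree} has rank exactly three. For some $K$ and all large $n$,
$$p_X(n)\ge\frac{f(\lfloor n/K\rfloor)}{K}\ge2^{\lfloor n/K\rfloor\delta(n)}\ge2^{n\delta(n)^2}\ge g(n).$$

For (ii), let $f(n)=(n+1)^\alpha$. This function is admissible, and $p_X\sim f$ means that $p_X(n)=\Theta(n^\alpha)$. If $\alpha\ge2$, condition (Q) fails. If $\alpha<2$, then $f(m)/m\le4f(4n)/n$ for all $m\le n$, and $f(m)\le\eps m^2$ for all but finitely many $m$. So \eqref{EqQ} holds with $C=4$ for all large $\beta$. Now apply Theorems \ref{ThmThree} and \ref{ThmTwo}.

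For (iii), let $f(n)=(j+3)!$ when $j\ge1$ and $j!\le n<(j+1)!$. Then
$$n+1\le f(n)\le n(4+\log n)^3\quad\mbox{and}\quad f(2n)\le(j+4)!\le f(n)^2,$$
so $f$ is admissible. Suppose that \eqref{EqQ} holds with $j!\le\beta<(j+1)!$ and $j>2C^2$. Take $m=(j-1)!$ and $n=2Cm$. Then $Cn<j!\le\beta$, so $f(Cn)=f(m)=(j+2)!$. Now \eqref{EqQ} gives $f(m)\le C\beta+f(m)/2$, and so $(j+2)!<2C\,(j+1)!$. This is false. Therefore $f$ fails condition (Q), and Theorem \ref{ThmTwo} applies.
\end{proof}

\section{Further Work}\label{SecFuture}

Equivalence allows a linear change of the variable. When $f(2n)=O(f(n))$, our results give $p_X(n)=\Theta(f(n))$. For a function such as $2^{\sqrt n}$ they give only the order of $\log p_X(n)$. We do not know whether some finer comparison of complexity functions separates rank three from higher ranks.

We also do not know the corresponding classification for Toeplitz shifts. Our constructions choose the lengths of the gaps freely, and the Toeplitz condition would place arithmetic restrictions on them.

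\end{document}
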